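\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\haus}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm d}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
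\title[Isoperimetric profile and structure at infinity]{Isoperimetric profile and structure at infinity on spaces with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On non-collapsed Alexandrov spaces with nonnegative curvature, Antonelli and Pozzetta proved that linear volume growth, boundedness of the isoperimetric profile, and three conditions on the shape at infinity are equivalent. They asked what happens on $\RCD(0,N)$ spaces. We determine all the implications among these five conditions in that setting.

The full equivalence holds when the volume growth is $o(r^2/\log r)$. Under this assumption every limit at infinity splits a line and, for the Hausdorff measure, isoperimetric sets exist for all large volumes.

Without a growth assumption the equivalence is false, even on smooth manifolds: in every dimension $N\ge3$ there is a non-collapsed manifold with $\Ric\ge0$, bounded isoperimetric profile and superlinear volume growth. For $N\ge5$ its volume growth can be kept below any given superquadratic function, so the critical exponent is $2$.
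\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spaces studied in this paper are noncompact $\RCD(0,N)$ metric measure spaces $(X,\dist,\meas)$, with $2\le N<\infty$, such that
\begin{equation}\label{eq:nc}
0<v_0\le \meas(B_1(x))\le v_1<\infty\qquad\text{for every }x\in X.
\end{equation}
For $\meas=\haus^N$ the upper bound is automatic. Thus the class contains the Riemannian manifolds with $\Ric\ge0$ and the nonnegatively curved Alexandrov spaces whose unit balls do not collapse, as well as weighted spaces. The \emph{isoperimetric profile} of $X$ is
\[
I(v):=\inf\{\Per(E): E\subset X,\ \meas(E)=v\},
\]
and a set attaining the infimum is \emph{isoperimetric}. A \emph{limit at infinity} is a pointed measured Gromov--Hausdorff limit of $(X,\dist,\meas,p_i)$ along a diverging sequence $p_i$. A \emph{cylinder} is a product $\R\times K$ with $K$ compact.

\medskip

Balls in $X$ grow at least linearly. The geometry of spaces with exactly linear growth was investigated by Sormani \cite{So} for manifolds and by Huang \cite{Hu} for $\RCD$ spaces; see \cite{SW,Ye,NPZ} for other slow growth conditions. The link with isoperimetry is due to Antonelli and Pozzetta \cite{AP}. Given $o\in X$, they considered the following conditions.
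\begin{enumerate}[label=(\roman*)]
\item $\limsup_{r\to\infty}\meas(B_r(o))/r<\infty$.
\item Every limit at infinity is a cylinder.
\item Some limit at infinity is a cylinder.
\item $I$ is bounded.
\item $X$ is a cylinder, or it lies within bounded distance of a ray.
\end{enumerate}
By \cite[Theorem 1.1]{AP} these are equivalent on non-collapsed Alexandrov spaces with nonnegative curvature, and \cite[Problem 1.2]{AP} asks for their relation on $\RCD(0,N)$ spaces. Zhu \cite[Theorem 1.6]{Zhu} proved that (i), (ii) and (v) are equivalent on smooth non-collapsed manifolds with $\Ric\ge0$. Whether (iii) or (iv) implies (i) was left open, both in \cite{Zhu} and in the addendum to \cite[Problem 1.2]{AP}. Our first two theorems solve the problem.

\begin{theorem}[Isoperimetry and structure at infinity, cf.\ Proposition \ref{prop:general} and Theorem \ref{thm:split}]\label{thm:A}
Let $(X,\dist,\meas)$ be a noncompact $\RCD(0,N)$ space satisfying \eqref{eq:nc}. Then
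\[
\mathrm{(i)}\Longleftrightarrow\mathrm{(ii)}\Longleftrightarrow\mathrm{(v)}\ \Longrightarrow\ \mathrm{(iii)}\Longleftrightarrow\mathrm{(iv)}.
\]
Assume in addition that
\begin{equation}\label{eq:growth}
\lim_{r\to\infty}\frac{\meas(B_r(o))\log r}{r^2}=0 .
\end{equation}
Then all five conditions are equivalent. Moreover every limit at infinity splits a line, and either all of these limits are cylinders or all of them have at least quadratic volume growth.
\end{theorem}

\begin{theorem}[Failure of the equivalence, cf.\ Section \ref{sec:examples}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item For every integer $N\ge3$ there is a complete smooth $N$-manifold with $\Ric\ge0$ satisfying \eqref{eq:nc}, on which {\rm(iii)} and {\rm(iv)} hold while {\rm(i)}, {\rm(ii)} and {\rm(v)} fail.
\item If $N\ge5$ and $\Phi(r)\to\infty$ as $r\to\infty$, the manifold can be chosen with $\vol B_r(o)\le\Phi(r)\,r^2$ for all large $r$.
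\end{enumerate}
\end{theorem}

The dimension in Theorem \ref{thm:B}(1) is optimal: an $\RCD(0,2)$ space with measure $\haus^2$ is an Alexandrov space \cite{LS}, so \cite{AP} applies to it. Part (2) shows that the exponent $2$ in \eqref{eq:growth} is optimal. The upper bound in \eqref{eq:nc} is needed too, since $([0,\infty),t\de t)$ satisfies (v) but not (i).

Splitting at infinity always holds on nonnegatively curved Alexandrov spaces \cite[Section 2.4]{AP}. For $\Ric\ge0$ it can fail \cite{KW}, and Zhu \cite{Zhu} proved it for non-collapsed manifolds with linear growth. We will see that it can fail already for quadratic growth (Remark \ref{rem:quadratic}).

\medskip

Isoperimetric sets of large volume were known to exist under linear growth, on non-collapsed Alexandrov spaces \cite[Theorem 1.3]{AP} and manifolds \cite[Theorem 4.2]{Zhu}. Theorem \ref{thm:A} lets us remove smoothness and reach almost quadratic growth.

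\begin{theorem}[Existence, cf.\ Section \ref{sec:iso}]\label{thm:C}
Let $(X,\dist,\haus^N)$ be a noncompact $\RCD(0,N)$ space satisfying \eqref{eq:nc} and \eqref{eq:growth}. Then $X$ contains isoperimetric sets of every sufficiently large volume.
\end{theorem}

A logarithmic factor separates Theorem \ref{thm:A} from Theorem \ref{thm:B}(2), and we have not been able to remove it.

\begin{problem}
Does {\rm(iv)} imply {\rm(i)} under \eqref{eq:nc} and $\meas(B_r(o))=O(r^2)$?
\end{problem}

Let us describe the strategy. A cylindrical limit at infinity comes from long thin necks in $X$. Such a neck may cut off a \emph{finger}, that is, a bounded piece of $X$ far from $o$, and then it says nothing about the growth of $X$. Under \eqref{eq:growth} we find, around each distant point, a harmonic function with gradient close to $1$ and very small Hessian. Its gradient would have to degenerate inside a finger, and an induction on scales shows that there is not enough Hessian for this. The examples have infinitely many fingers of increasing length. In dimension $3$ we attach them by the deformation of cones of Colding and Naber \cite{CN}. In dimension $5$ we use a warped $\Sp^2$ factor to create a singular point, as Hupp, Naber and Wang do in \cite{HNW}, and then pass through a metric horn like those of Cheeger and Colding \cite{CC}.

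\medskip
\noindent\textbf{Organization.} Section \ref{sec:prel} lists the known results that we use. Theorem \ref{thm:A} is proved in Section \ref{sec:structure}, Theorem \ref{thm:B} in Section \ref{sec:examples}, and Theorem \ref{thm:C} in Section \ref{sec:iso}.

\section{Preliminaries}\label{sec:prel}

Outside Section \ref{sec:examples}, $X$ is a noncompact $\RCD(0,N)$ space satisfying \eqref{eq:nc}, and $C,c>0$ are constants depending only on $N$. We write $V(x,r):=\meas(B_r(x))$ and $\dist_x:=\dist(x,\cdot)$. Geodesics are minimizing and have unit speed. By \eqref{eq:nc}, $(X,\dist,\meas,p_i)$ subconverges for any sequence $p_i$. The limit is $\RCD(0,N)$ and measures of balls converge, so the limit satisfies \eqref{eq:nc}.

\subsection{Volume and perimeter estimates}
By the Bishop--Gromov inequality $V(x,r)/r^N$ is nonincreasing. Hence
\begin{equation}\label{eq:annulus}
\meas(\{|\dist_x-s|<h\})\le C\,\frac hs\,V(x,s)\quad\text{for }0<h\le \frac s2,\qquad\quad \Per(B_s(x))\le \frac Ns\,V(x,s).
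\end{equation}
We also have the Calabi--Yau estimate
\begin{equation}\label{eq:CY}
V(x,r)/r\le C\,V(x,R)/R\qquad\text{for }r\le R.
\end{equation}
This is clear for $R\le4r$. Otherwise, take $z$ at distance $R/2$ from $x$ and apply \eqref{eq:annulus} to $\{|\dist_z-R/2|<r\}\supset B_r(x)$.

On each ball $B$ of radius $r$, $BV$ functions satisfy the Poincar\'e inequality \cite{Ra,HK}
\begin{equation}\label{eq:poincare}
\int_B|f-f_B|\de\meas\le Cr\,|Df|(B),
\end{equation}
where $f_B$ is the mean of $f$. Summing \eqref{eq:poincare} for $f=\chi_E$ over a cover by $r$-balls with bounded overlap gives, as in \cite{CS},
\begin{equation}\label{eq:CS}
\meas(E\cap B_r(x))\le\tfrac23V(x,r)\ \text{ for all }x\quad\Longrightarrow\quad \meas(E)\le C_*r\Per(E),\qquad C_*=C_*(N).
\end{equation}

\subsection{Splitting and harmonic functions}
We use the following facts about $\RCD(0,N)$ spaces.
\begin{enumerate}[label=(\Alph*)]
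\item A space containing a line is isomorphic to a product $\R\times Z$ in which that line is $\R\times\{z_0\}$ \cite{Gi}. Consequently a noncompact space has one end or is a cylinder.
\item A connected covering space, with the lifted length distance and measure, is $\RCD(0,N)$, because the condition is local; see \cite[Section 2]{MW}.
\item Suppose that $(X,\dist/R_i,\meas/V(x_i,R_i),x_i)$ converges to a space that splits a line. Then for large $i$ there are $C$-Lipschitz harmonic functions $u_i$ on $B_{2R_i}(x_i)$ such that
\[
\fint_{B_{R_i}(x_i)}\Big(\big||\nabla u_i|^2-1\big|+R_i^2|\Hess u_i|^2\Big)\de\meas\to0,
\]
see \cite[Section 1.3]{BPS}. For such functions $|\nabla u_i|^2$ is locally Sobolev, with $|\nabla|\nabla u_i|^2|\le C|\Hess u_i|$ \cite{Gi2}.
\item Along a converging sequence of spaces, equi-Lipschitz harmonic functions vanishing at the base points subconverge, locally uniformly and strongly in $H^{1,2}_{\rm loc}$, to a harmonic function \cite{AH}. A space carrying a harmonic function $u$ with $|\nabla u|=1$ a.e.\ splits a line \cite[Lemma 1.21]{ABS}.
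\end{enumerate}

\subsection{Isoperimetric sets}
The next result is taken from \cite{APPSa,APPSb}, in the form recalled in \cite[Section 2.3]{AP}.

\begin{theorem}\label{thm:APPS}
Let $\meas=\haus^N$. Then $I$ is nondecreasing. For every $v>0$ there are a space $Y$, equal to $X$ or to a limit at infinity, and a set $E\subset Y$ with $\haus^N(E)=v$ and $\Per(E)=I(v)$.
\end{theorem}

\section{Structure of $\RCD(0,N)$ spaces with slow volume growth}\label{sec:structure}

\subsection{The implications that always hold}

\begin{lemma}\label{lem:cyl}
Let $\gamma_j$ be rays from points $x_j$, and let $t_j\to\infty$ with $\sup_jV(x_j,t_j)/t_j<\infty$. Then every limit of $(X,\dist,\meas,\gamma_j(t_j))$ is a cylinder.
\end{lemma}

\begin{proof}
The rays converge to a line, so the limit is a product $\R\times Z$. By \eqref{eq:annulus} there is $A$ such that $V(\gamma_j(t_j),h)\le Ah$ for $h\le t_j/2$. Passing to the limit, $Z$ has finite measure. Unit balls of $Z$ have measure at least $v_0/2$, so $Z$ is compact.
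\end{proof}

\begin{proposition}\label{prop:general}
We have {\rm(i)}$\Leftrightarrow${\rm(ii)}$\Leftrightarrow${\rm(v)}$\Rightarrow${\rm(iii)}$\Leftrightarrow${\rm(iv)}. In {\rm(v)} the ray can be taken to start at $o$.
\end{proposition}

\begin{proof}
Fix a ray $\gamma$ from $o$. By Lemma \ref{lem:cyl}, each of (i) and (ii) implies that all limits at infinity along $\gamma$ are cylinders. We show that this property implies (v).

Put $\delta:=\dist(\cdot,\gamma)$. Suppose that $\{\delta=j\}$ is unbounded for every integer $j\ge1$. Then there are points $x_j$ with $\delta(x_j)=j$ and nearest points $\gamma(t_j)$ with $t_j\to\infty$. In a limit along $\gamma(t_j)$, the ray $\gamma$ gives a line $\ell$, and the geodesics from $\gamma(t_j)$ to $x_j$ give a ray $\sigma$ with $\dist(\sigma(t),\ell)=t$. This is impossible in a cylinder, where every line has the form $\R\times\{k\}$. So some level set $\{\delta=D\}$ with $D>0$ is compact. If $\{\delta>D\}$ is bounded, then $X$ lies within bounded distance of $\gamma$. If not, $X$ has two ends and is a cylinder.

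(v)$\Rightarrow$(i),(ii). This is clear for a cylinder. Suppose that $X$ lies within distance $D$ of a ray. Then $B_r(o)$ is covered by $O(r)$ balls of radius $D+1$, and \eqref{eq:nc} gives (i). Every limit at infinity lies within distance $D$ of a line, so it is a cylinder. This gives (ii), and hence (iii).

(iii)$\Rightarrow$(iv). Let $(X,p_i)\to\R\times K$, and let $A$ be the total measure of $K$. Fix $v>0$ and choose $r_i$ with $V(p_i,r_i)=v$. Balls of radius $r$ in the limit have measure at most $2Ar$, so $r_i\ge v/(3A)$ for large $i$. By \eqref{eq:annulus}, $I(v)\le Nv/r_i\le3NA$.

(iv)$\Rightarrow$(iii). Here we adapt \cite[Corollary 3.11]{AP}. Let $I\le L$ with $L>0$. For each $j$ choose $E$ with $\meas(E)=3C_*Lj$ and $\Per(E)\le2L$. The conclusion of \eqref{eq:CS} fails for $r=j$, so there is $x_j$ with $V(x_j,j)\le CLj$. Let $\gamma_j$ be a ray from $x_j$. By Lemma \ref{lem:cyl}, a limit along $\gamma_j(j)$ is a cylinder. Either it is a limit at infinity or it is $X$ itself, and (iii) holds in both cases.
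\end{proof}

\subsection{Outer boundaries of balls}

In this subsection and the next, $X$ has one end. Let $W(x,s)$ be the unbounded component of $\{\dist_x>s\}$, and put
\[
\Sigma(x,s):=\partial W(x,s)\subset\{\dist_x=s\}.
\]
The complement of $W(x,s)$ is bounded, since only finitely many components of $\{\dist_x>s\}$ reach $\{\dist_x\ge s+1\}$. Every ray from $x$ crosses $\Sigma(x,s)$ at time $s$.

For manifolds, the next two lemmas are essentially known; see \cite{AG,SW,SS} and \cite[Section 3]{Ye}.

\begin{lemma}\label{lem:cut}
For $x\in X$ and $s\ge2$, the set $\Sigma=\Sigma(x,s)$ is connected and
\[
\diam\Sigma\le C\,\frac{V(x,s)}{v_0s}.
\]
\end{lemma}

\begin{proof}
Write $W=W(x,s)$. Suppose that $\Sigma$ is the union of two nonempty compact sets $\Sigma_1,\Sigma_2$ at distance $\eta>0$. Let $\psi:=\min\{\dist(\cdot,\Sigma_1)/\eta,1\}$. Define a continuous map $f:X\to\R/\Z$ by $f=\psi$ mod $1$ on $\overline W$ and $f=0$ elsewhere.

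The map $f$ has no continuous lift to $\R$. Indeed, a lift would be constant on the connected set $\{\dist_x\le s\}\supset\Sigma$, and would differ from $\psi$ by a constant on the connected set $\overline W\supset\Sigma$. But $\psi$ is not constant on $\Sigma$.

Therefore a component $\widetilde X$ of the $\Z$-cover $\{(y,t):t\bmod1=f(y)\}$ has nontrivial stabilizer in $\Z$, and so it has infinitely many sheets. The preimage of $W$ in $\widetilde X$ consists of infinitely many graphs of functions $\psi+j$. These are disjoint unbounded open sets with compact boundary. Thus $\widetilde X$ has more than two ends, contradicting (A) and (B).

Since $\Sigma$ is connected, it contains at least $\frac12\diam\Sigma$ points at mutual distance at least $2$. The unit balls around them are disjoint and lie in $\{|\dist_x-s|<1\}$. The estimate follows from \eqref{eq:nc} and \eqref{eq:annulus}.
\end{proof}

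\begin{lemma}\label{lem:thin}
If $V(o,r)=o(r^2)$ and $\gamma$ is a ray from $o$, then $\dist(x,\gamma)/\dist(o,x)\to0$ as $x$ diverges.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cut}, $\diam\Sigma(o,s)=o(s)$. Suppose that $x_i$ diverges and $\dist(x_i,\gamma)\ge\eta\,\dist(o,x_i)$ with $\eta>0$. Let $\gamma(t_i)$ be a nearest point to $x_i$.

If $t_i$ is bounded, the geodesics from $\gamma(t_i)$ to $x_i$ subconverge to a ray $\sigma$ with $\dist(\sigma(t),\gamma)=t$. For large $s$ this ray meets $\Sigma(o,s)$ at a time $t\ge s-\dist(o,\sigma(0))$. Since $\gamma(s)\in\Sigma(o,s)$, we get $t\le\diam\Sigma(o,s)$, a contradiction.

So we may assume $t_i\to\infty$. Note that $\dist(x_i,\gamma)\ge\eta t_i/2$. Choose $\ell_i>0$ with $\ell_i/t_i\to0$ and $\diam\Sigma(o,t_i)/\ell_i\to0$. After normalizing the measure, $(X,\dist/\ell_i,\gamma(t_i))$ subconverges to a product $\R\times Z$, and $\gamma$ converges to $\R\times\{z_0\}$. The geodesics towards $x_i$ show that $Z$ is not a point. Hence there is a path from $(-1,z_0)$ to $(1,z_0)$ avoiding $(0,z_0)$. Approximating it by broken geodesics, we obtain for large $i$ a path from $\gamma(t_i-\ell_i)$ to $\gamma(t_i+\ell_i)$ avoiding $\Sigma(o,t_i)$. This is impossible, since the path starts outside $W(o,t_i)$ and ends inside it.
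\end{proof}

\subsection{A lower bound for the volume of balls}

The following estimate is what excludes fingers.

\begin{proposition}\label{prop:key}
There is $\eps_0(N)>0$ with the following property. Let $R=2^n$ with $n\ge4$, and let $u$ be a $C$-Lipschitz harmonic function on $B_{2R}(x)$. Put $Q:=\int_{B_R(x)}|\Hess u|^2\de\meas$. Suppose that, for some $\eps\le\eps_0$,
\[
\fint_{B_R(x)}\big||\nabla u|^2-1\big|\de\meas\le\eps,\qquad Q\left(\frac{R^2}{V(x,R)}+\frac{\log R}{v_0}\right)\le\eps^2 .
\]
Then for all $s\in[1,R]$,
\[
V(x,s)\ge c\min\left\{v_0s^2,\ s\,\frac{V(x,R)}R\right\},\qquad \fint_{B_s(x)}\big||\nabla u|^2-1\big|\de\meas\le C\eps .
\]
\end{proposition}

\begin{proof}
By doubling it is enough to treat $s=2^k$. Write
\[
B_j:=B_{2^j}(x),\qquad V_j:=\meas(B_j),\qquad m_j:=\min\{v_04^j,\,2^{j-n}V_n\}.
\]
Let $G:=|\nabla u|^2$, and let $G_j$ be the mean of $G$ on $B_j$.

\smallskip
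\textbf{Step 1}. For $0\le k\le n$,
\begin{equation}\label{eq:tele}
\fint_{B_k}|G-1|\de\meas\le\eps+C\Big(Q\sum_{j=k}^n\frac{4^j}{V_j}\Big)^{1/2}.
\end{equation}
Indeed, telescoping and \eqref{eq:poincare} give
\[
\fint_{B_k}|G-G_n|\de\meas\le C\sum_{j=k}^n\fint_{B_j}|G-G_j|\de\meas\le C\int|\Hess u|\,\kappa\de\meas,\qquad \kappa:=\sum_{j=k}^n\frac{2^j}{V_j}\chi_{B_j}.
\]
The balls are nested, so $\int\kappa^2\de\meas\le2\sum_{k\le j\le l\le n}2^{j+l}/V_l\le4\sum_{l=k}^n4^l/V_l$. Now use the Cauchy--Schwarz inequality and $|G_n-1|\le\eps$.

\smallskip
\textbf{Step 2}. There is $c_0(N)>0$ such that, if $1\le k\le n-3$ and $G_{k-1}\ge\frac12$, then $V_k\ge c_0m_k$.

Let $s=2^k$, $W=W(x,s)$ and $\Omega:=X\setminus\overline W$. Then $\Omega$ is open, contains $B_k$, and has boundary in $\Sigma(x,s)$.

Suppose first that $\Omega\subset B_{R/2}(x)$. By the maximum principle and Lemma \ref{lem:cut}, the oscillation of $u$ on $B_k$ is at most $C\diam\Sigma(x,s)\le CV_k/(v_0s)$. The Caccioppoli inequality gives
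\[
\tfrac12\le G_{k-1}\le C\big(V_k/(v_0s^2)\big)^2,
\]
so $V_k\ge cv_0s^2$.

Suppose instead that $\Omega\not\subset B_{R/2}(x)$. Then a bounded component of $\{\dist_x>s\}$ meets $\{\dist_x=R/2\}$, and so does $W$. As $s\le R/8$, each of these two components contains a ball of radius $R/4$ lying in $B_n\cap\{\dist_x\ge2s\}$. Both balls have measure at least $cV_n$. Let $\varphi:=\min\{1,(\dist_x-s)/s\}$ on $W$, and $\varphi:=0$ elsewhere. Then $\varphi=0$ on one ball, $\varphi=1$ on the other, and $|\nabla\varphi|\le s^{-1}\chi_{B_{k+1}}$ a.e. Now \eqref{eq:poincare} on $B_n$ gives $cV_n\le CRV_{k+1}/s$, so $V_k\ge c\,2^{k-n}V_n$.

\smallskip
\textbf{Step 3}. Decrease $c_0$ so that, by doubling, $V_j\ge c_0m_j$ for $n-2\le j\le n$. Let $1\le k\le n-3$, and assume inductively that $V_j\ge c_0m_j$ for $k<j\le n$. By doubling, $V_j\ge4^{-N}c_0m_j$ for $k-1\le j\le n$. Therefore
\begin{equation}\label{eq:sum}
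\sum_{j=k-1}^n\frac{4^j}{V_j}\le\frac{4^N}{c_0}\sum_{j=0}^n\Big(\frac1{v_0}+\frac{2^{j+n}}{V_n}\Big)\le C\Big(\frac{\log R}{v_0}+\frac{R^2}{V_n}\Big).
\end{equation}
By \eqref{eq:tele}, $|G_{k-1}-1|\le C\eps\le\frac12$ if $\eps_0$ is small. Step 2 then gives $V_k\ge c_0m_k$, with the same constant $c_0$. This completes the induction. The case $k=0$ follows by doubling, and the gradient estimate follows from \eqref{eq:tele} and \eqref{eq:sum}.
\end{proof}

\subsection{Splitting at infinity}

\begin{theorem}\label{thm:split}
Assume \eqref{eq:growth}. Then every limit at infinity $Y$ splits a line. If {\rm(i)} fails, then every ball of radius $s\ge1$ in $Y$ has measure at least $cv_0s^2$.
\end{theorem}

\begin{proof}
We may assume that $X$ has one end. Let $(X,x_i)\to(Y,y)$ with $\rho_i:=\dist(o,x_i)\to\infty$. Every point of $Y$ arises as such a $y$. Fix a ray $\gamma$ from $o$. If (i) fails, then $V(o,r)/r\to\infty$ by \eqref{eq:CY}. By Lemma \ref{lem:thin} and \eqref{eq:growth}, we can choose powers of two $R_i\to\infty$ with $R_i/\rho_i\to0$ so slowly that
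\[
\frac{\dist(x_i,\gamma)}{R_i}\to0,\qquad \frac{V(o,2\rho_i)\log\rho_i}{R_i^2}\to0,
\]
and, if (i) fails, also
\begin{equation}\label{eq:area}
\frac{V(x_i,R_i)}{R_i}\ge c\Big(\frac{R_i}{\rho_i}\Big)^{N-1}\frac{V(o,\rho_i)}{\rho_i}\to\infty .
\end{equation}
The inequality in \eqref{eq:area} is Bishop--Gromov at $x_i$.

In any limit of $(X,\dist/R_i,x_i)$ the ray $\gamma$ becomes a line. So, along a subsequence, (C) provides harmonic functions $u_i$ whose Hessian energies satisfy $Q_i=o(1)V(x_i,R_i)/R_i^2$. Since $V(x_i,R_i)\le V(o,2\rho_i)$, we also have $Q_i\log R_i\to0$. Hence Proposition \ref{prop:key} applies with $\eps=\eps_i\to0$.

It follows that $|\nabla u_i|^2\to1$ in mean on $B_s(x_i)$ for each fixed $s\ge1$. By (D), the functions $u_i-u_i(x_i)$ subconverge to a harmonic function on $Y$ with unit gradient, and $Y$ splits a line. If (i) fails, \eqref{eq:area} and Proposition \ref{prop:key} give $V(x_i,s)\ge cv_0s^2$ for each fixed $s\ge1$ and large $i$. This passes to the limit.
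\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The first assertion is Proposition \ref{prop:general}. Cylinders have linear volume growth, so under \eqref{eq:growth} Theorem \ref{thm:split} shows that (iii) implies (i). It also gives the remaining assertions.
\end{proof}

\section{Manifolds with long fingers}\label{sec:examples}

By Proposition \ref{prop:general}, to prove Theorem \ref{thm:B} it is enough to construct manifolds with $\Ric\ge0$ that satisfy \eqref{eq:nc} and (iii) but not (ii). Taking products with a flat torus, we only need dimension $3$ for part (1) and dimension $5$ for part (2). We write $\bar g$ for the unit round metric on $\Sp^2$.

\subsection{The example in dimension $3$}

Call a smooth metric $k$ on $\Sp^2$ \emph{admissible} if it is rotationally symmetric and has Gauss curvature $K>1$. Let $C(k)$ be the cone $\mathrm dr^2+r^2k$. Write $k_0\succ k_1$ if there is a metric with $\Ric\ge0$ on $(0,\infty)\times\Sp^2$ that is isometric to $C(k_0)$ near the tip and to an end of $C(k_1)$ near infinity. Since cones are scale invariant, this relation is transitive.

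The first lemma is a variant of \cite[Lemma 2.1]{CN}.

\begin{lemma}\label{lem:CN}
If $k_0,k_1$ are admissible and $k_0$ has strictly larger area than $k_1$, then $k_0\succ k_1$.
\end{lemma}

\begin{proof}
If $k$ is admissible and $f$ is concave with $0<f'\le1$, then $\mathrm dr^2+f^2k$ has nonnegative curvature. So $k\succ\lambda^2k$ for $0<\lambda\le1$. Choose $\lambda<1$ so close to $1$ that $\lambda^{-2}k_1$ is admissible and has smaller area than $k_0$. After scaling $k_0$ down, we may assume that these two areas are equal, say to $2\pi L$.

A rotationally symmetric metric of this area can be written as
\[
\psi(x)^{-1}\mathrm dx^2+\psi(x)\mathrm d\theta^2,\qquad x\in[0,L].
\]
Here $\psi$ is smooth on $[0,L]$ and positive inside, $\psi(0)=\psi(L)=0$, and $\psi'(0)=-\psi'(L)=2$. Conversely, every such $\psi$ defines a smooth metric. Its area form is $\mathrm dx\,\mathrm d\theta$ and its curvature is $-\psi''/2$. Interpolating linearly in $\psi$, we get a smooth family $\hat k_\tau$, $\tau\in\R$, with constant area form and $K\ge1+2b$ for some $b>0$, equal to $k_0$ for $\tau\le0$ and to $\lambda^{-2}k_1$ for $\tau\ge1$.

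For $A$ large and $\eta$ small, consider
\[
g=\mathrm dr^2+f(r)^2\,\hat k_{\eta\log r}.
\]
We take $f=r$ for $r\le\frac12$, and $-A\eta^2/r\le f''\le0$ everywhere, with $f''=-A\eta^2/r$ on $[1,e^{1/\eta}]$ and $f''=0$ for $r\ge2e^{1/\eta}$. Then $1-A\eta^2(\eta^{-1}+2)\le f'\le1$. So $\max\{\lambda,\frac12\}\le f'\le1$ if $\eta$ is small in terms of $A$. Outside $[1,e^{1/\eta}]$ the metric $g$ is of the type considered in the first paragraph.

On $[1,e^{1/\eta}]$, the level sets of $r$ have shape operator $S=\frac{f'}f\mathrm{Id}+\frac\eta{2r}B$, where $B=\hat k^{-1}\partial_\tau\hat k$ is traceless. Let $C$ denote a constant depending only on the family $\hat k_\tau$. For unit vectors $e$ tangent to the level sets and small $\eta$, the Riccati, Codazzi and Gauss equations give
\begin{align*}
\Ric(\partial_r,\partial_r)&=-\partial_r\tr S-\tr S^2=-\frac{2f''}f-\frac{\eta^2\tr B^2}{4r^2}\ge\frac{(2A-C)\eta^2}{r^2},\\
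|\Ric(\partial_r,e)|&=|(\operatorname{div}S-\mathrm d\tr S)(e)|\le\frac{C\eta}{r^2},\\
\Ric(e,e)&=\frac K{f^2}-\langle(\partial_rS+(\tr S)S)e,e\rangle\ge\frac{K-f'^2}{f^2}-\frac{C\eta}{r^2}\ge\frac b{r^2}.
\end{align*}
Thus $\Ric\ge0$ if we first fix $A$ with $(2A-C)b\ge C^2$ and then take $\eta$ small. The end of $g$ is conical over $(\lambda'/\lambda)^2k_1$, where $\lambda'\ge\lambda$ is the final slope of $f$. Hence $k_0\succ(\lambda'/\lambda)^2k_1\succ k_1$.
\end{proof}

\begin{lemma}\label{lem:pants}
For every $a>0$ there is a complete convex hypersurface of $\R^4$ that is smooth except at two points and has the following properties. Near each of these points it is a cone over an admissible metric of area less than $a$. Outside a compact set it is an end of a cone over an admissible metric.
\end{lemma}

\begin{proof}
On $\R^3$ consider the convex functions
\[
c_\pm(y):=|y\mp e_1|\pm2y_1,\qquad c_\infty(y):=4|y|-10 .
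\]
Let $F$ be their regularized maximum, obtained by convolving $\max:\R^3\to\R$ with a smooth even probability density supported in $[-\frac14,\frac14]^3$. The function $c_\pm$ exceeds the other two by at least $1$ near $\pm e_1$. The function $c_\infty$ exceeds the other two by at least $1$ for $|y|\ge12$, and lies far below them near $0$. So $F$ is convex, smooth off $\pm e_1$, equal to $c_\pm$ near $\pm e_1$, and equal to $c_\infty$ near infinity.

Take the image of the graph of $F$ under $L_\delta(y_1,y_2,y_3,t):=(y_1,\delta y_2,\delta y_3,t)$, with $0<\delta<1$. Its three conical parts are affine images of the round cone $\{t=|y|\}$, so their second fundamental forms are definite transversally to the rays. By the Gauss equation their links in $\Sp^3$ have $K>1$. The links are invariant under rotations of $(y_2,y_3)$, hence admissible.

After a translation, the cones at the two vertices are $L_\delta(\{t=|y|\pm2y_1\})$. The part of such a cone in the unit ball is the image of a subset of $\{t=|y|\pm2y_1,\ |y|\le3\}$. The map $L_\delta$ multiplies $\haus^3$ by at most $\delta$. So the two links have area $O(\delta)$.
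\end{proof}

Call a complete smooth $3$-manifold with $\Ric\ge0$ \emph{conical} if, outside a compact set, it is isometric to an end of $C(k)$ with $k$ admissible. Put $\nu(M):=\inf_x\vol B_1(x)$.

\begin{lemma}\label{lem:glue}
Let $M',M''$ be conical, and let $D'\subset M'$, $D''\subset M''$ be compact. There is a conical manifold $M$ containing disjoint isometric copies of neighborhoods of $D'$ and $D''$, with $\nu(M)\ge\min\{\nu(M'),\nu(M''),1\}$.
\end{lemma}

\begin{proof}
Let $k',k''$ be the cross sections of the two ends. Apply Lemma \ref{lem:pants} with $a$ smaller than both of their areas. Near the two vertices, insert small copies of the metrics of Lemma \ref{lem:CN}. We get a space $P$, smooth with $\Ric\ge0$ off two points and conical at infinity, whose $r_*$-balls around these points are the tips of $C(k')$ and $C(k'')$ for some $r_*>0$.

Scale $P$ by a large factor $T$. Replace the two tips by the domains of $M'$ and $M''$ bounded by the cross sections of radius $Tr_*$. For large $T$ these domains contain $D'$ and $D''$, and the resulting manifold $M$ is smooth and conical. A unit ball of $M$ centered inside a cross section of radius $Tr_*/2$ is a unit ball of $M'$ or $M''$. The rest of $M$ is a rescaling of a fixed region of bounded geometry, so its unit balls are almost Euclidean for large $T$.
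\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Fix a smooth concave function $f$ with $f(r)=r$ near $0$ and $f=1$ on $[2,\infty)$. Let $F_j$ be $\R^3$ with the metric
\[
\mathrm dr^2+\big((1-\eps_j)f(r)+\eps_jr\big)^2\bar g,\qquad \eps_j:=\frac1{2j^2}.
\]
Each $F_j$ is conical, with cross section $\eps_j^2\bar g$, and $\inf_j\nu(F_j)>0$. If $p_j\in F_j$ has $r=j$, then $(F_j,p_j)\to\R\times\Sp^2$.

Let $M_1:=F_1$ and fix $o\in M_1$. Given $M_j$, choose a closed ball $D_j\subset M_j$ centered at $o$, of radius at least $1$ more than that of $D_{j-1}$. We take it so large that it contains the region $\{r\le2j\}$ of $F_j$, and also a ball $B_j(q_j)$, disjoint from $D_{j-1}$, that is $(1+1/j)$-bi-Lipschitz to a Euclidean ball. The latter exists far out in the conical end. Obtain $M_{j+1}$ by applying Lemma \ref{lem:glue} to $D_j\subset M_j$ and $\{r\le2j+2\}\subset F_{j+1}$.

The increasing union $M=\bigcup_jD_j$ is a complete manifold with $\Ric\ge0$ and $\nu(M)>0$. The sequences $p_j$ and $q_j$ diverge, and the limits along them are $\R\times\Sp^2$ and $\R^3$. So (iii) holds and (ii) fails.
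\end{proof}

\subsection{Examples with almost quadratic growth}

In this subsection $C,c$ are absolute constants. The Ricci eigenvalues of $\mathrm dr^2+f^2\bar g+h^2\bar g$ are
\begin{equation}\label{eq:dw}
-\frac{2f''}f-\frac{2h''}h,\qquad \frac{1-f'^2}{f^2}-\frac{f''}f-\frac{2f'h'}{fh},\qquad \frac{1-h'^2}{h^2}-\frac{h''}h-\frac{2f'h'}{fh}.
\end{equation}
Where $f,h\ge c$ and $|f'|,|h'|\le1$, unit balls have volume bounded below by an absolute constant.

Given a $3$-manifold $(P,g_0)$, a function $U>0$ on $P$ and a constant $H>0$, we equip $P\times\Sp^2$ with
\[
g_U:=Ug_0+H^2U^{-1/2}\bar g .
\]
Put $\varphi=\frac12\log U$ and $h=He^{-\varphi/2}$, and let $\nabla,\Delta$ refer to $g_0$. Then
\begin{align*}
\Ric_{Ug_0}&=\Ric_{g_0}-\nabla^2\varphi+\mathrm d\varphi^2-(\Delta\varphi+|\nabla\varphi|^2)g_0,\\
\tfrac2h\Hess_{Ug_0}h&=-\nabla^2\varphi+\tfrac52\mathrm d\varphi^2-|\nabla\varphi|^2g_0 .
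\end{align*}
The horizontal Ricci tensor of $g_U$ is the difference of these two, and the Hessians cancel:
\begin{equation}\label{eq:hor}
\Ric^{\rm hor}=\Ric_{g_0}-\frac{\Delta U}{2U}g_0+\frac{|\nabla U|^2}{2U^2}g_0-\frac38\frac{\mathrm dU^2}{U^2}\ \ge\ \Ric_{g_0}-\frac{\Delta U}{2U}g_0 .
\end{equation}
The mixed terms vanish, and the vertical eigenvalue is
\begin{equation}\label{eq:ver}
\frac{U^{1/2}}{H^2}+\frac1{4U}\left(\frac{\Delta U}U-\frac{|\nabla U|^2}{U^2}\right).
\end{equation}

We also use Perelman's gluing theorem \cite{Pe}. Suppose that two manifolds with $\Ric>0$ have isometric compact boundaries, and that the sum of the second fundamental forms is positive definite. Then their union has a smooth metric with $\Ric>0$, obtained by a $C^0$-small change in an arbitrarily thin collar.

\medskip
\noindent\textbf{The cap and the fingers.} The \emph{cap} is $D^3\times\Sp^2$ with the metric $\mathrm dt^2+\sin^2t\,\bar g+(1+\eta t^2)^2\bar g$, $0\le t\le1$, where $\eta>0$ is fixed and so small that $\Ric>0$. Its boundary is strictly convex, and is a product of spheres of radii $\alpha=\sin1$ and $\beta=1+\eta$.

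For large $r_0$, define $\mathrm dr^2+f^2\bar g+h^2\bar g$ on $\{r\ge r_0\}$ as follows. Let $h=\beta(r/r_0)^{1/2}$ and $f(r_0)=\alpha$. Let $p:=rf'/f$ be smooth and nonincreasing, equal to $\frac65$ on $[r_0,2r_0]$ and to $1$ on some $[r_1,\infty)$, with $\int_{r_0}^\infty(p-1)\frac{\mathrm dr}r=\log\frac{r_0}{2\alpha}$. Then $f\le r/2$, with equality for $r\ge r_1$, and $f''/f\le\frac6{25}r^{-2}$. The three numbers in \eqref{eq:dw} are therefore at least
\[
\frac1{50r^2},\qquad\frac{28}{25r^2},\qquad\frac{r_0}{\beta^2r}-\frac6{5r^2},
\]
and so they are positive. The principal curvatures of $\{r=r_0\}$ are $O(1/r_0)$, so we can glue in the cap. Call the result $F(r_0)$. It has $\Ric>0$, and its unit balls have volume at least $c$. Based at $r=\frac32r_0$, it converges to a cylinder over a product of two spheres as $r_0\to\infty$.

\begin{lemma}\label{lem:insert}
Let $r_0$ be large and $H_0>0$. There are $H\ge H_0$ and $\Lambda_0$ such that the following holds for every $\Lambda\ge\Lambda_0$ and all sufficiently large $\rho$. The manifold
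\[
[\rho/2,2\rho]\times\Sp^2\times\Sp^2,\qquad \mathrm dt^2+\Lambda t\,\bar g+H^2\bar g,
\]
can be modified in $\{\frac23\rho<t<\frac43\rho\}$ so that it has $\Ric>0$, has volume at most $C\Lambda H^2\rho^2$, and contains the region $\{r\le r_1\}$ of $F(r_0)$. Unit balls centered in the modified region have volume at least $c$.
\end{lemma}

\begin{proof}
We choose large parameters $\mu$, $\Lambda$, $\rho$ in this order, and we set $H^2:=2\beta^2\mu/r_0$. Let $P=[\rho/2,2\rho]\times\Sp^2$ with $g_0=\mathrm dt^2+\Lambda t\,\bar g$. Its Ricci eigenvalues are $1/(2t^2)$ and $1/(\Lambda t)$, so $\Ric_{g_0}\ge(8\rho^2)^{-1}g_0$ for large $\rho$. Fix $x\in P$ with $t(x)=\rho$, let $s$ be the distance from $x$, and put $w:=(\Lambda\rho)^{1/2}$.

\smallskip
\textbf{Step 1: the function $U$}. As $\rho\to\infty$, we have $w/\rho\to0$, and $(P,w^{-2}g_0,x)$ converges smoothly to $\R\times\Sp^2$. So for large $\rho$ the function $s$ is smooth on $\{0<s\le w\}$, with $|\Delta s-2/s|\le Cs/w^2$, and $\Delta s\ge1/s$ for $s\le w/2$.

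Fix cutoff functions $\zeta,\chi$ with values in $[0,1]$. We take $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[\frac34,\infty)$, while $\chi=1$ near $1$ and $\chi$ is supported in $(\frac23,\frac43)$. Define the nonnegative functions
\[
q:=\zeta\Big(\frac sw\Big)\Big(\frac1s+C_0\frac{w-s}{w^2}\Big),\qquad z:=\frac{C_1}{w^2}\,\chi\Big(\frac t\rho\Big)\Big(\rho-\sqrt{w^2+(t-\rho)^2}\Big).
\]
For a large absolute constant $C_0$ we have $\Delta q\le0$ on $\{0<s\le w/2\}$. On $\{w/2\le s\le w\}$ we have $|\Delta q|\le C/w^3$. Moreover $0\le z\le C_1/\Lambda$ and
\[
\Delta z=z''+\frac{z'}t\le-\frac{C_1}{3w^3}\,\chi_{\{|t-\rho|\le w\}}+\frac{CC_1}{w^2\rho}.
\]
Since $\{s\le w\}\subset\{|t-\rho|\le w\}$, a large absolute constant $C_1$ gives $\Delta(q+z)\le C/(\Lambda\rho^2)$ on $P\setminus\{x\}$. Put
\[
U:=1+\mu(q+z).
\]
If $\Lambda\ge\Lambda_0:=C\mu$ with $C$ large, then $C_1\mu/\Lambda\le1$, and \eqref{eq:hor} shows that $\Ric^{\rm hor}>0$. For large $\rho$ we also have
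\begin{equation}\label{eq:U}
\tfrac12(1+\mu/s)\le U\le3+\mu/s .
\end{equation}

\smallskip
\textbf{Step 2: vertical curvature}. Let $r:=2\sqrt{\mu s}$. As $\rho\to\infty$, uniformly on $\{r\ge r_1\}$, we have $\Delta U=o(1)$ and $|\nabla U|\le\mu/s^2+o(1)$. By $U\ge1$ and \eqref{eq:U},
\[
\frac{H^2}{U^{3/2}}\left(\frac{|\Delta U|}U+\frac{|\nabla U|^2}{U^2}\right)\le\frac{CH^2}{\mu^{3/2}s^{1/2}}+o(1)\le\frac C{r_0r_1}+o(1)<1 .
\]
So \eqref{eq:ver} is positive, and $g_U$ has $\Ric>0$ on $\{r\ge r_1\}$.

\smallskip
\textbf{Step 3: attaching the finger}. Use normal coordinates at $x$. As $\rho\to\infty$, the metric $g_0$ tends to the Euclidean one and $U\to\kappa+\mu/s$, smoothly on compact subsets of $\R^3\setminus\{0\}$, where $\kappa=1+C_1\mu/\Lambda\in[1,2]$. Thus $g_U$ tends to
\[
\Big(1+\frac{\kappa r^2}{4\mu^2}\Big)\Big(\mathrm dr^2+\frac{r^2}4\bar g\Big)+\Big(1+\frac{\kappa r^2}{4\mu^2}\Big)^{-1/2}\beta^2\frac r{r_0}\,\bar g .
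\]
As $\mu\to\infty$, this converges smoothly on $\{r_1\le r\le4r_1\}$ to the metric of $F(r_0)$, uniformly in $\kappa$. That metric has $\Ric>0$. So, for $\mu$ and then $\rho$ large, we can interpolate between it and $g_U$ by a cutoff on $\{r_1\le r\le2r_1\}$, keeping $\Ric>0$. We use $F(r_0)$ for $r\le r_1$ and $g_U$ for $r\ge2r_1$. Taking $\mu$ large also ensures $H\ge H_0$.

\smallskip
\textbf{Step 4: volumes}. On $\{r\le4r_1\}$ the new metric is $2$-bi-Lipschitz to that of $F(r_0)$. Consider a point with $r\ge3r_1$ in the modified region. The $g_0$-ball of radius $\frac1{10}\min\{s,w\}$ around it is uniformly bi-Lipschitz to a Euclidean ball. By \eqref{eq:U}, $U$ varies by a bounded factor on this ball, $U^{1/2}\min\{s,w\}\ge c$, and $HU^{-1/4}\ge c$. This gives the lower bound for unit balls.

The volume element of $g_U$ is $H^2U$ times that of $g_0+\bar g$. By \eqref{eq:U}, the total volume is at most $CH^2(\Lambda\rho^2+\mu w^2+\mu\Lambda\rho^2/w)$ plus a term independent of $\rho$. For large $\rho$ this is at most $C\Lambda H^2\rho^2$.
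\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
On $\{t\ge t_0\}$ consider
\[
\mathrm dt^2+\Lambda(t)\,t\,\bar g+h(t)^2\bar g .
\]
Here $\Lambda$ and $h$ are smooth and nondecreasing, and are equal to $\alpha^2/t_0$ and $\beta$ near $t_0$. We require $|t\,u'|+|t^2u''|\le\eta_0$ for $u=\log\Lambda$ and $u=\log h$, with $\eta_0$ a small absolute constant. By \eqref{eq:dw}, the radial Ricci curvature is at least $(\frac12-C\eta_0)t^{-2}>0$. The other two eigenvalues are at least $(\Lambda t)^{-1}-Ct^{-2}$ and $h^{-2}-Ct^{-2}$. They are positive for a large absolute constant $t_0$, because $\Lambda/t$ and $h/t$ are nonincreasing. Glue in the cap at $t=t_0$, and let $o$ be a point of the cap. Unit balls have volume at least $c$.

The functions $\Lambda$ and $h$ can be raised to any higher values, and kept constant for as long as we wish. For each large $j$, raise them to values $\Lambda_j,H_j$ allowed by Lemma \ref{lem:insert} for $r_0=j$, with $\Lambda_j,H_j\to\infty$. Keep them constant on an interval $[\rho_j/2,2\rho_j]$, with $\rho_j\ge10\rho_{j-1}$ large enough, and apply the lemma there. The resulting complete manifold has $\Ric>0$ and satisfies \eqref{eq:nc}. The fingers give a cylindrical limit at infinity. Along the unmodified part both sphere radii diverge and the limit is $\R^5$. So (iii) holds and (ii) fails.

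For large $T$, the interval $[t_0,T]$ contains an unmodified subinterval of length at least $cT$. Hence $B_r(o)$ lies in the part of the manifold corresponding to $t\le Cr$, and for large $r$
\[
\vol B_r(o)\le C\,\Lambda(Cr)\,h(Cr)^2\,r^2 .
\]
If each increase of $\Lambda$ and $h$ is postponed long enough, this is at most $\Phi(r)r^2$ for all large $r$.
\end{proof}

\begin{remark}\label{rem:quadratic}
Use instead the same $r_0$, $H$ and $\Lambda$ for every $j$. Then $\vol B_r(o)=O(r^2)$. The limit at infinity along the caps of the fingers contains an open set with $\Ric>0$, so it does not split a line. Thus the splitting statement in Theorem \ref{thm:A} fails for quadratic growth.
\end{remark}

\section{Isoperimetric problem}\label{sec:iso}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $X$ is a cylinder, all its limits at infinity are isomorphic to $X$, and Theorem \ref{thm:APPS} applies directly. Otherwise, by the same theorem, it suffices to find $\bar v$ such that $\Per(E)>I(v)$ whenever $E$ is a subset of a limit at infinity $Y$ with measure $v\ge\bar v$.

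\smallskip
\textbf{Case 1: (i) fails}. By Theorem \ref{thm:split}, we can apply \eqref{eq:CS} in $Y$ with $r=C(v/v_0)^{1/2}$ once $v\ge v_0$. This gives $\Per(E)\ge c(v_0v)^{1/2}$. On the other hand, write $v=V(o,r)$. By \eqref{eq:annulus} and \eqref{eq:growth},
\[
I(v)/\sqrt v\le N\sqrt{V(o,r)}/r\to0\qquad\text{as }v\to\infty .
\]

\smallskip
\textbf{Case 2: (i) holds}. By Proposition \ref{prop:general}, $X$ lies within some distance $D\ge1$ of a ray $\gamma$ from $o$. So $Y=\R\times K$ is a limit along points $\gamma(t_i)$, and $\diam K\le2D$. Let $A$ be the total measure of $K$. By Bishop--Gromov, $A$ is bounded in terms of $N$ and $D$.

We first show that $I\le A$. For $L>0$ we have $\{|\dist_o-t_i|<L\}\subset B_{L+2D}(\gamma(t_i))$, and this ball has measure at most $2(L+2D)A+o(1)$. By the coarea formula there are $s_i\to\infty$ with
\[
\Per(B_{s_i}(o))\le(1+2D/L)A+o(1).
\]
Since $I$ is nondecreasing and $L$ is arbitrary, $I\le A$.

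Now suppose that $E\subset Y$ has measure $v$ and $\Per(E)\le A$. Let $a(t)$ be the measure of the slice of $E$ in $\{t\}\times K$. Then $a\in L^1(\R)$, and its total variation is at most $\Per(E)$, as one sees by integrating Lipschitz approximations of $\chi_E$ over $K$. Hence $a\le A/2$ a.e. A ball of radius $8D$ in $Y$ has measure at least $12DA$, and it meets $E$ in measure at most $8DA$. So \eqref{eq:CS} gives $v\le8C_*DA$, which is bounded independently of $Y$. For larger $v$ we conclude that $\Per(E)>A\ge I(v)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AG} U. Abresch, D. Gromoll, \emph{On complete manifolds with nonnegative Ricci curvature}, J. Amer. Math. Soc. 3 (1990).
\bibitem{AH} L. Ambrosio, S. Honda, \emph{Local spectral convergence in $\RCD^*(K,N)$ spaces}, Nonlinear Anal. 177 (2018).
\bibitem{ABS} G. Antonelli, E. Bru\`e, D. Semola, \emph{Volume bounds for the quantitative singular strata of non collapsed RCD metric measure spaces}, arXiv:1907.02735.
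\bibitem{APPSa} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, \emph{Sharp isoperimetric comparison on non-collapsed spaces with lower Ricci bounds}, arXiv:2201.04916.
\bibitem{APPSb} G. Antonelli, E. Pasqualetto, M. Pozzetta, D. Semola, \emph{Asymptotic isoperimetry on non collapsed spaces with lower Ricci bounds}, arXiv:2208.03739.
\bibitem{AP} G. Antonelli, M. Pozzetta, \emph{Isoperimetric problem and structure at infinity on Alexandrov spaces with nonnegative curvature}, arXiv (2023).
\bibitem{BPS} E. Bru\`e, E. Pasqualetto, D. Semola, \emph{Rectifiability of $\RCD(K,N)$ spaces via $\delta$-splitting maps}, arXiv:2001.07911.
\bibitem{CC} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem{CN} T. H. Colding, A. Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, arXiv:1108.3244.
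\bibitem{CS} T. Coulhon, L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993).
\bibitem{Gi} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
\bibitem{Gi2} N. Gigli, \emph{Nonsmooth differential geometry}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{HK} P. Haj\l asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000).
\bibitem{Hu} X.-T. Huang, \emph{An almost rigidity theorem and its applications to noncompact $\RCD(0,N)$ spaces with linear volume growth}, arXiv:1710.05830.
\bibitem{HNW} E. Hupp, A. Naber, K.-H. Wang, \emph{Lower Ricci curvature and nonexistence of manifold structure}, arXiv:2308.03909.
\bibitem{KW} A. Kasue, T. Washio, \emph{Growth of equivariant harmonic maps and harmonic morphisms}, Osaka J. Math. 27 (1990).
\bibitem{LS} A. Lytchak, S. Stadler, \emph{Ricci curvature in dimension 2}, J. Eur. Math. Soc. 25 (2023).
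\bibitem{MW} A. Mondino, G. Wei, \emph{On the universal cover and the fundamental group of an $\RCD^*(K,N)$-space}, arXiv:1605.02854.
\bibitem{NPZ} D. Navarro, J. Pan, X. Zhu, \emph{Complete manifolds with nonnegative Ricci curvature and slow relative volume growth}, arXiv:2604.14537.
\bibitem{Pe} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in Comparison Geometry, MSRI Publ. 30 (1997).
\bibitem{Ra} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012).
\bibitem{SS} Z. Shen, C. Sormani, \emph{The codimension one homology of a complete manifold with nonnegative Ricci curvature}, Amer. J. Math. 123 (2001).
\bibitem{SW} Z. Shen, G. Wei, \emph{Volume growth and finite topological type}, Proc. Sympos. Pure Math. 54, Part 3 (1993).
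\bibitem{So} C. Sormani, \emph{Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth}, J. Differential Geom. 48 (1998).
\bibitem{Ye} Z. Ye, \emph{Volume growth and asymptotic cones of manifolds with nonnegative Ricci curvature}, arXiv:2510.06765.
\bibitem{Zhu} X. Zhu, \emph{On the geometry at infinity of manifolds with linear volume growth and nonnegative Ricci curvature}, arXiv:2310.00640.
\end{thebibliography}
\end{document}
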